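# Imbalanced three-component Hubbard chain at strong attraction: exact collapse and demixing into two-flavor liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong-coupling ground state of the attractive SU(3) Hubbard chain for all imbalanced flavor densities $n_1\le n_2\le n_3$. The surface $n_1(1-n_2)=n_2(n_3-n_2)$ separates two regimes. On one side, for all sufficiently large finite $|U|/t$, the chain splits into two free Fermi gases. The energy density is then known exactly, and all bulk pair and trion correlations vanish. On the other side, trions and empty sites demix as $|U|/t\to\infty$, leaving two liquids with at most two active flavors each. We obtain their compositions and the energy through order $t^2/|U|$. The homogeneous liquid with three Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) modes therefore does not survive the strong-coupling limit at any filling.

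*Introduction* – Fermions with three internal states can bind into pairs or into three-body molecules (trions), a competition accessible with ultracold $^6$Li [1]. On a chain with equal flavor densities the trions win [2]. For unequal densities, the integrable continuum gas has mixed phases of atoms, pairs and trions [3], but the lattice model is not integrable. Lüscher and Läuchli [4] computed its pairing phase diagram numerically for $|U|/t\le4$ and found a liquid with three competing FFLO modes. At stronger attraction they reported collapse and phase separation, and left the boundaries of these instabilities open. Related instabilities appear in numerical studies of other mixtures [5]. Segregation has been proved for the Falicov-Kimball and strongly asymmetric Hubbard models [6], where one species is static or nearly so.

In this Letter we derive the strong-coupling phase diagram of the model of Ref. [4], in which all flavors hop equally. The main step is a proof that domain walls between trions and empty sites cost energy.

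*Model* – We consider
$$H=-t\sum_{l,\alpha}\big(c^\dagger_{l,\alpha}c_{l+1,\alpha}+\text{H.c.}\big)+U\sum_l\sum_{\alpha<\beta}n_{l,\alpha}n_{l,\beta}\tag{1}$$
on an open chain of $L$ sites, with $t=1$, $U=-g<0$ and $N_\alpha=\lfloor n_\alpha L\rfloor$. A Jordan-Wigner transformation for each flavor makes all hopping matrix elements equal to $-1$. The ground-state energy density $e(\mathbf n)$ is continuous and convex. Joining copies of a chain shows that $E(L,\mathbf N)\ge Le(\mathbf N/L)$. A *bulk state* is any weak limit, as $L\to\infty$, of translation-averaged ground states.

Define
$$\rho_0=1-n_3,\qquad\rho_1=n_3-n_2,\qquad\rho_2=n_2-n_1,\qquad\rho_3=n_1 .$$
If $\rho_0\rho_3=0$, one flavor is absent or fills its band, and Eq. (1) reduces to the two-flavor chain [7]. If $\rho_1=\rho_2=0$, the gas is balanced. We treat all remaining densities.

*General considerations* – With $T$ the hopping term,
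$$H=-g(2N_1+N_2)+gD+T,\qquad D=\sum_l\sum_{\alpha<\beta}n_{l,\alpha}(1-n_{l,\beta}).$$
A site with $n_{l,1}\le n_{l,2}\le n_{l,3}$ does not contribute to $D$. We label it by its particle number, a *letter* $k\in\{0,1,2,3\}$. Any other site is a *defect*. The number of defects obeys $N_d\le D$, and letter $k$ occurs $M_k=\rho_kL+O(1+N_d)$ times.

Let $T_{\rm n}$ be the part of $T$ that takes defect-free bonds to defect-free bonds. It performs the exchanges
$$01\leftrightarrow10,\qquad12\leftrightarrow21,\qquad23\leftrightarrow32,$$
and acts separately on the segments between defects. Adding $03\leftrightarrow30$ would give an integrable XXC chain [8]. The absence of this move drives the instabilities.

Consider one segment, and for now call its length $L$. The operator $T_{\rm n}$ conserves three words: the sequence of even letters, the sequence of odd letters, and the sequence of 0's and 3's. Fixing all three defines a *sector*. Within a sector, a configuration is specified by its height $h(y)$, the number of odd letters on sites $1,\dots,y$. An exchange is a *flip* of one $h(y)$ by $\pm1$.

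A *wall* is a pair of unequal neighbors in the 0–3 word. Suppose its 0 is the $i$th even letter and its 3 is the $j$th odd letter.

- If the 0 comes first, their order is equivalent to $h(i+j-1)\le j-1$.
- If the 3 comes first, it is equivalent to $h(i+j-1)\ge j$.

We call a constraint $h(x)\le c$ an *upper gate* $(x,c)$, and $h(x)\ge c$ a *lower gate*. A *box* $\Omega$ is the set of height functions with steps 0 or 1, fixed end values and given gates. For a diagonal potential $V$, let $H(\Omega,V)$ be $V$ minus the adjacency matrix of flips within $\Omega$, and let $E(\Omega,V)$ be its lowest eigenvalue. In a sector with $J$ walls, $T_{\rm n}=H(\Omega,0)$, where $\Omega$ has alternating upper and lower gates $(x_j,c_j)$ with $0<x_1<\dots<x_J<L$.

Put $(x_0,c_0)=(0,0)$ and $(x_{J+1},c_{J+1})=(L,M_1+M_3)$. *Block* $j$ consists of the odd letters numbered $c_{j-1}+1,\dots,c_j$ and the even letters numbered $x_{j-1}-c_{j-1}+1,\dots,x_j-c_j$. Each block contains one maximal run of the 0–3 word. Its type $\tau_j$ is A for a run of 0's (or an empty word) and B for a run of 3's. An upper gate has A on its left and B on its right.

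A box without gates describes $m$ free fermions on $\ell$ sites, with energy
$$\varepsilon(\ell,m)=-2\sum_{j=1}^m\cos\frac{\pi j}{\ell+1}=1+(\ell+1)f\Big(\frac{m+1/2}{\ell+1}\Big)+O(1/\ell),$$
where $f(s)=-\frac2\pi\sin\pi s$. The tangent to $f$ at $s$ defines
$$w_s(x,c)=a(s)(x-c)+b(s)c,\qquad a=f-sf',\qquad b=f+(1-s)f'.$$
Since $f$ is strictly convex, $a$ is strictly decreasing and $b$ is strictly increasing, with $b(1)=0$. Joining copies of the chain gives
$$\varepsilon(\ell,m)\ge\ell f(m/\ell)\ge w_s(\ell,m)\quad\text{for all }s.\tag{2}$$
For fixed $(x,c)$ and $m=s\ell+O(1)$, the explicit formula gives
$$\varepsilon(\ell+x,m+c)-\varepsilon(\ell,m)\to w_s(x,c)\qquad(\ell\to\infty).\tag{3}$$

*Domain walls* – We need two comparison inequalities. The first adapts the cluster swapping used for random surfaces [9], which is related to cell transfer for tableaux [10].

**Lemma 1.** Let $\Omega^v$ and $\Omega^{v'}$ be boxes on $[-\ell,L]$ that differ only in their left end values $v>v'$. Suppose they have an upper gate $(x,c)$ and no gates to its left, and that $V$ depends only on heights at $y\ge x$. If $0\le c-v$ and $c-v'\le\ell+x$, then
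$$E(\Omega^v,V)+\varepsilon(\ell+x,c-v')\ \ge\ E(\Omega^{v'},V)+\varepsilon(\ell+x,c-v).$$

*Proof.* The left side is the ground-state energy of two independent replicas: $h\in\Omega^v$, and a path $h'$ on $[-\ell,x]$ from $v'$ to $c$. Call their Hamiltonian $\mathcal H$. For large $C$, $\operatorname{Tr}(C-\mathcal H)^n$ is a sum over closed walks $(h_k,h'_k)_{k\in\mathbb Z_n}$. Each step either flips one height, with weight 1, or does nothing, with weight $C-V>0$.

The difference $d(y,k)=h_k(y)-h'_k(y)$ changes by at most 1 between neighboring points $(y,k)$. It is positive at $y=-\ell$ and nonpositive at $y=x$. Let $\mathcal C$ be the connected component of $\{d>0\}$ containing the column $y=-\ell$. It avoids the column $y=x$, and $d=0$ at all points adjacent to it.

Interchange $h$ and $h'$ on $\mathcal C$. Because the replicas agree next to $\mathcal C$, we again obtain two height functions at each $k$, and each flip remains a single flip. The left end values are interchanged. Nothing changes at $y\ge x$, so the gates and the weight are preserved.

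This map is injective, since $\mathcal C$ is recovered as the component of $\{d<0\}$ containing the left column. The trace is therefore at most the corresponding trace for the right side. Take $n$th roots and let $n\to\infty$. ∎

**Lemma 2.** Let $\Omega$ be obtained from a box $\Omega'$ by adding a gate at $x$. Let $V=\sum_yV_y$, where $|V_y|\le1$ and $V_y$ depends only on heights within distance $R$ of $y$. Let $Q$ project on an event determined by the heights in $I=[x-R,x+R]$. Suppose every configuration of this event can be taken out of $\Omega$, within $\Omega'$, by at most $R^2$ flips in the interior of $I$. Then for each $\eta>0$ there is $\gamma=\gamma(\eta,R)\in(0,1]$ such that
$$E(\Omega,V-\gamma Q)\ge E(\Omega',V)-\gamma\eta .$$

*Proof.* Let $\psi\ge0$ be a normalized ground state for the left side. Put $K=H(\Omega',V)-E(\Omega',V)\ge0$ and $\delta=\langle\psi|K|\psi\rangle$. The left side equals $E(\Omega',V)+\delta-\gamma\langle Q\rangle$. It suffices to bound $\delta$ below by a positive function of $\eta$ and $R$ when $\langle Q\rangle>\eta$ and $\delta\le1$.

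Since the gate can be reached, the event contains at most $R4^R$ height patterns on $I$. One of them, $\sigma$, has probability at least $q=\eta/(R4^R)$. Let $\varphi$ be the corresponding component of $\psi$, and let $\sigma'$ be a pattern reached from $\sigma$ that violates the gate.

Obtain $K_0$ from $K$ by deleting the flips in $I$ and the potentials that involve $I$. Then $\|K-K_0\|\le C=6R+2$. The operator $K_0$ conserves the pattern and commutes with $F$, the sum of the flips in the interior of $I$. From $K_0\ge-C$ we get $\langle\varphi|K_0|\varphi\rangle\le1+2C$. Jensen's inequality then gives
$$\|e^{-K_0}\varphi\|\ge\sqrt q\,e^{-(1+2C)/q}.$$

Entry by entry, $-K\ge-K_0+F-C$, and both sides have nonnegative off-diagonal entries. Hence $e^{-K}\ge e^{-C}e^{-K_0}e^F$ entrywise. The $\sigma'$ component of $e^{-K}\psi$ therefore has norm at least
$$\frac{e^{-C}}{(R^2)!}\sqrt q\,e^{-(1+2C)/q}.$$
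But $\psi$ has no $\sigma'$ component, so this norm is at most $\|(1-e^{-K})\psi\|\le\sqrt\delta$. ∎

Let $Z$ be the total number of unequal neighbors in the three conserved words.

**Proposition.** Let $0\le s_A<s_B\le1$ with $(s_A,s_B)\ne(0,1)$, and set
$$(\mu_0,\mu_1,\mu_2,\mu_3)=\big(a(s_A),b(s_A),a(s_B),b(s_B)\big).$$
There is $\kappa>0$, depending only on $s_A$ and $s_B$, such that on every defect-free segment
$$T_{\rm n}\ge\sum_k\mu_kM_k+\kappa(Z-3).\tag{4}$$

*Proof.* Write $w_\tau=w_{s_\tau}$, $\Delta_e=\mu_0-\mu_2>0$ and $\Delta_o=\mu_3-\mu_1>0$. Fix a sector. We attach a long lead on the left and remove the gates one at a time.

(i) *Leads.* Let $m_\tau=\lfloor s_\tau\ell\rfloor$. Let $\Omega_j^\tau$ be the box on $[-\ell,L]$ with $h(-\ell)=-m_\tau$, the original right end value, and gates $j,\dots,J$. Put
$$G_j^\tau(V)=E(\Omega_j^\tau,V)-\varepsilon(\ell,m_\tau).$$
Below, $o(1)$ refers to $\ell\to\infty$ with the sector fixed. Suppose gate $j$ is an upper gate $(x,c)$. For $V$ depending only on heights at $y\ge x$, Lemma 1 and Eq. (3) give
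$$G_j^A(V)\ge G_j^B(V)+w_A(x,c)-w_B(x,c)-o(1).\tag{5}$$
Dropping a gate cannot raise the energy, so
$$G_j^A(0)\ge G_{j+1}^B(0)+w_A(x,c)-w_B(x,c)+\kappa_0-o(1)\tag{6}$$
holds with $\kappa_0=0$.

(ii) *A uniform gain.* We show that if $s_B<1$, Eq. (6) holds with some $\kappa_0>0$ depending only on $s_A$ and $s_B$. Choose $\eta\in(0,1)$ with $2\sqrt\eta/(1-\eta)\le\Delta_e/2$, then an integer $R\ge16/(\eta|\mu_3|)$, and then $\gamma=\gamma(\eta/4,R)$ from Lemma 2. Let $X$ project on $\{h(x)=c,\ h(x+1)=c+1\}$, and let $\psi$ be a ground state of $H(\Omega_j^A,0)$.

Suppose first that $\langle X\rangle_\psi\le\eta$. The vector $(1-X)\psi$ obeys the stronger gate $(x+1,c)$. Only two flips fail to commute with $X$, so after normalization its energy exceeds that of $\psi$ by at most $2\sqrt\eta/(1-\eta)$. Apply step (i) with the gate $(x+1,c)$ in place of $(x,c)$. This increases $w_A-w_B$ by $\Delta_e$, so Eq. (6) holds with $\kappa_0=\Delta_e/2$.

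Suppose instead that $\langle X\rangle_\psi>\eta$. Then
$$G_j^A(0)\ge G_j^A(-\gamma X)+\gamma\eta .$$
By Eq. (5), it remains to show that
$$E(\Omega_j^B,-\gamma X)\ge E(\Omega_{j+1}^B,0)-\gamma\eta/2.\tag{7}$$

Let $Y$ be the event that sites $x-R+1,\dots,x$ are all odd. We bound its probability in a ground state for the left side of Eq. (7). Deleting the potential and the flips at $x-R$ and $x$ changes the Hamiltonian by at most 3 in norm, and makes $z'=h(x-R)$ and $z=h(x)$ conserved. Let $E_r(z)$ be the ground-state energy of the part to the right of $x$. By Eq. (3), the lowest energy at given $(z',z)$ is
$$\big[\varepsilon(\ell+x,z+m_B)+E_r(z)\big]+\big[\varepsilon(R,z-z')-w_B(R,z-z')\big]+o(1).$$
The first bracket is at least $E(\Omega_j^B,-\gamma X)$, by a trial state pinned at $x$. The second is nonnegative by Eq. (2) and equals $R|\mu_3|$ on $Y$. Thus $\langle Y\rangle\le4/(R|\mu_3|)\le\eta/4$ for large $\ell$.

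On the event $Q=X(1-Y)$, an even site can be moved to $x$ and then exchanged with site $x+1$. This violates gate $j$ and no other. Replacing $X$ by $Q$ costs at most $\gamma\eta/4$, and Lemma 2 costs another $\gamma\eta/4$. This proves Eq. (7), and hence Eq. (6) with $\kappa_0=\gamma\eta/2$. We take the smaller of the two values of $\kappa_0$.

(iii) *Summation.* The symmetry $h(y)\to y-h(y)$ gives Eq. (6) for lower gates, with A and B interchanged and with $\kappa_0>0$ if $s_A>0$. Since the gates alternate, at least $(J-1)/2$ of them give a positive gain.

Pinning $h(0)=0$ shows that $E(\Omega,0)\ge G_1^{\tau_1}(0)$. After the last gate is removed, Eq. (3) gives $G_{J+1}^{\tau}(0)\to w_\tau(x_{J+1},c_{J+1})$. Summing Eq. (6) and letting $\ell\to\infty$,
$$E(\Omega,0)\ge\sum_{j=1}^{J+1}w_{\tau_j}(x_j-x_{j-1},c_j-c_{j-1})+\tfrac12\kappa_0(J-1).$$
The sum equals $\sum_k\mu_kM_k+\Delta_e\nu_2+\Delta_o\nu_1$, where $\nu_2$ counts the 2's in A blocks and $\nu_1$ the 1's in B blocks.

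A pair of unequal neighbors in the even word either contains a 2 from an A block or straddles a block boundary. There are thus at most $2\nu_2+J$ such pairs. The odd word is similar, so $Z\le3J+2\nu_1+2\nu_2$. Equation (4) follows with $\kappa=\min(\kappa_0/6,\Delta_e/2,\Delta_o/2)$. ∎

*Phase diagram: collapse* – Set
$$s_A=\frac{n_3-n_2}{1-n_2},\qquad s_B=\frac{n_1}{n_2}.$$
The conditions $s_A<s_B$, $\rho_0\rho_3>\rho_1\rho_2$ and $n_1(1-n_2)>n_2(n_3-n_2)$ are equivalent.

**Theorem 1.** Suppose $\rho_0\rho_3>\rho_1\rho_2$ and $\rho_1+\rho_2>0$. There is a finite $g_0(s_A,s_B)$ such that for all $g\ge g_0$,
$$e=-g(2n_1+n_2)-\frac2\pi\big[(1-n_2)\sin\pi s_A+n_2\sin\pi s_B\big].\tag{8}$$
The bulk state is a mixture of two phases:

- A volume fraction $1-n_2$ contains only flavor 3, in a Fermi sea of density $s_A$.
- In the remaining fraction $n_2$, flavors 2 and 3 fill their bands and flavor 1 forms a Fermi sea of density $s_B$.

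*Proof.* Placing the two Fermi seas side by side gives a trial state whose energy is $L$ times Eq. (8), up to $O(1)$.

For the lower bound, let $Z$ be summed over segments. A hop on a defect-free bond creates a defect only if the two letters differ by at least 2. There are at most $Z$ such bonds. Every two-site state allows at most three hops, and
$$|\sigma\rangle\langle\sigma'|+\text{H.c.}\le\theta^{-1}|\sigma\rangle\langle\sigma|+\theta|\sigma'\rangle\langle\sigma'|.$$
Take $\theta=g/12$ when only $\sigma'$ contains a defect, and $\theta=1$ when both do. For $g\ge12$ this yields
$$T\ge T_{\rm n}-\frac{36}gZ-\frac g2N_d .$$
There are at most $N_d+1$ segments. Applying Eq. (4) to each,
$$H+g(2N_1+N_2)\ge L\sum_k\mu_k\rho_k+\Big(\kappa-\frac{36}g\Big)Z+\Big(\frac g2-C\Big)N_d-C,$$
with $C$ independent of $g$ and $L$. For large $g$ both coefficients are positive. Since $\sum_k\mu_k\rho_k=(1-n_2)f(s_A)+n_2f(s_B)$, this proves Eq. (8). It also shows that $\langle Z+N_d\rangle=O(1)$ in the ground state.

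A bulk state therefore has no defects, and never contains both letters of $\{0,2\}$, $\{1,3\}$ or $\{0,3\}$ within a finite distance. Decompose it into ergodic components [11]. In an ergodic state, the distance-averaged probability of finding two letters is the product of their densities. Each component thus uses only $\{0,1\}$, $\{1,2\}$ or $\{2,3\}$.

For each component, consider the kinetic energy density minus $\sum_k\mu_k\rho_k$, evaluated at that component's densities. The average over components is zero. By Eq. (2), this quantity is nonnegative for $\{0,1\}$ and $\{2,3\}$, and vanishes only for the Fermi seas of density $s_A$ and $s_B$, respectively. For $\{1,2\}$ it is at least $\max(\Delta_e\rho_2,\Delta_o\rho_1)>0$. Only the two Fermi seas remain, and the density of flavor 2 fixes their weights. ∎

Equation (8) has no corrections in $1/g$. It covers the Bose-Fermi mixtures ($n_1<n_2=n_3$) and the Fermi-Fermi mixtures ($n_1=n_2<n_3$) of Ref. [4].

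*Phase diagram: demixing* – In the remaining region the first-order energy is degenerate, and the next order selects the phases. We use one published input, the large-$g$ expansion of the Lieb-Wu solution [7,12]. A two-flavor chain with repulsion $g$, density $y\le1$ and a fraction $p$ of down spins has energy density
$$f(y)+\frac4g\Gamma(y)u(p)+o(1/g),\qquad\Gamma(y)=y\Big(y-\frac{\sin2\pi y}{2\pi}\Big).\tag{9}$$
Here $u(p)$ is the ground-state energy per site of the Heisenberg chain $\sum_l(\mathbf S_l\cdot\mathbf S_{l+1}-\frac14)$ with the same fraction $p$. By the Bethe ansatz, $u$ is strictly convex and differentiable, with $u(0)=u(1)=0$ and $u'(1)=2$ [13].

Set
$$s=\rho_1+\rho_3=n_1-n_2+n_3,\qquad\bar p=\frac{\rho_0}{1-s},\qquad\bar q=\frac{\rho_3}s .$$
Then $\rho_0\rho_3\le\rho_1\rho_2$ is equivalent to $\bar p+\bar q\le1$.

**Theorem 2.** Suppose $0<\rho_0\rho_3\le\rho_1\rho_2$. As $g\to\infty$,
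$$e=-g(2n_1+n_2)-\frac2\pi\sin\pi s+\frac{e_2}g+o(1/g),\tag{10}$$
where
$$e_2=4\min_{\bar p\le\lambda\le1-\bar q}\Big[\lambda\,\Gamma(1-s)\,u\Big(\frac{\bar p}\lambda\Big)+(1-\lambda)\,\Gamma(s)\,u\Big(\frac{\bar q}{1-\lambda}\Big)\Big].\tag{11}$$
The minimizer $\lambda$ is unique. Every limit of bulk states as $g\to\infty$ is a mixture of two liquids, each with density $s$ of odd letters:

- Liquid A has volume fraction $\lambda$ and no flavor 1. A fraction $p=\bar p/\lambda$ of its even letters are 0's.
- Liquid B has volume fraction $1-\lambda$ and a filled flavor-3 band. A fraction $q=\bar q/(1-\lambda)$ of its odd letters are 3's.

*Proof.* (i) *A variational formula.* Let $\mathcal G(\mathbf n)$ be the compact set of translation-invariant, defect-free states with densities $\mathbf n$ and kinetic energy density $f(s)$. If $\rho_0\rho_3=0$, there are sectors without gates, and their Fermi seas show that $\mathcal G(\mathbf n)$ is nonempty. Mixing such states does the same whenever $\bar p+\bar q\le1$. This step applies to both cases.

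Following the usual strong-coupling expansion [14], write $T=\sum_mT_m$ with $[D,T_m]=mT_m$, and let $S=\sum_{m\ne0}T_m/(mg)$. Then
$$e^S(gD+T)e^{-S}=gD+T_0+H_2/g+O(L/g^2),\qquad H_2=\tfrac g2[S,T+T_0].$$
The error bound holds in operator norm. It follows from Taylor's formula, because nested commutators of finite-range sums have norm $O(L)$. The operator $H_2$ has finite range and does not depend on $g$. Denote its density by $h_2$, and define
$$e_2(\mathbf n)=\min_{\omega\in\mathcal G(\mathbf n)}\omega(h_2).$$

Restrict a minimizing state to $L$ sites and rotate it by $e^{-S}$, which conserves each $N_\alpha$. By $E(L,\mathbf N)\ge Le(\mathbf N/L)$ and convexity, this gives the upper bound in Eq. (10) with $e_2=e_2(\mathbf n)$.

For the lower bound, note that $T_0-T_{\rm n}$ acts only on bonds containing defects. Together with Eq. (2), this gives
$$gD+T_0\ge T_{\rm n}+(g-6)N_d,\qquad T_{\rm n}\ge Lf(s)-C(N_d+1).$$
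Comparison with the upper bound shows that, as $g\to\infty$, the rotated ground states have vanishing defect density and kinetic energy density tending to $f(s)$. Their limits lie in $\mathcal G(\mathbf n)$, so the limiting value of $h_2$ is at least $e_2(\mathbf n)$. This proves Eq. (10) with $e_2=e_2(\mathbf n)$, and shows that the limits are minimizers. The rotation changes translation averages of local observables by $O(1/g)$, so the unrotated bulk states have the same limits.

(ii) *Trions and empty sites demix.* Fix $R$ and a sector. Let $Q_j$ be the event that the two letters of wall $j$ are in their original order, at distance at most $R$, with only 1's and 2's between them. This event is determined by the heights in $[x_j-R,x_j+R]$.

On $Q_j$, at most $R^2$ flips suffice to move the intervening 1's past the 0, move the 2's past the 3, and exchange the 0 with the 3. These flips violate gate $j$ and no other. Apply Lemma 2 successively for $j=1,\dots,J$, with $V=-\gamma\sum_{i>j}Q_i$, and finish with Eq. (2). The result is
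$$T_{\rm n}-\gamma W_R\ge w_s(L,M_1+M_3)-\gamma\eta L,$$
where $W_R=\sum_jQ_j$ counts the walls of width at most $R$.

Evaluate this inequality in any $\omega\in\mathcal G(\mathbf n)$. Since $w_s(1,s)=f(s)$, the density of $W_R$ is at most $\eta$. As $\eta$ and $R$ are arbitrary, $\omega$ never contains a 0 and a 3 within a finite distance.

(iii) *The two liquids.* Each ergodic component of $\omega$ therefore lacks 3's (type A) or lacks 0's (type B). Its kinetic energy density is at least $f$ evaluated at its own density of odd letters. By strict convexity of $f$, almost every component has odd density $s$ and belongs to $\mathcal G(\mathbf n')$ for its own densities $\mathbf n'$.

For type A, flavor 2 and the holes of flavor 3 form a repulsive two-flavor chain of density $1-s$. Comparing step (i) with Eq. (9) gives $e_2(\mathbf n')=4\Gamma(1-s)u(p')$, where $p'$ is the fraction of even letters that are 0's. For type B, flavor 1 and the holes of flavor 2 form such a chain of density $s$. This gives $e_2(\mathbf n')=4\Gamma(s)u(q')$, where $q'$ is the fraction of odd letters that are 3's.

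Let $\lambda$ be the total weight of type A. The averages of $p'$ and $q'$ over their types are $\bar p/\lambda$ and $\bar q/(1-\lambda)$. Jensen's inequality bounds $e_2(\mathbf n)$ below by Eq. (11), and mixing two minimizing states attains this bound. Strict convexity of $u$ makes $\lambda$, $p'$ and $q'$ unique. ∎

The minimization in Eq. (11) gives the remaining phase boundaries. The pressure $\Pi(p)=pu'(p)-u(p)$ increases from 0 to 2 on $[0,1]$. The derivative of the bracket with respect to $\lambda$ is
$$\Gamma(s)\Pi(q)-\Gamma(1-s)\Pi(p).$$
The minimum lies at a zero of this expression or at an endpoint, which gives Table I. At $s=1/2$, for example, $p=q=\bar p+\bar q$ and $e_2=u(2\rho_0+2\rho_3)$.

**Table I.** Letters that can occur in the coexisting phases. The last three rows assume $0<\rho_0\rho_3<\rho_1\rho_2$.

| Condition | Phase A | Phase B |
|---|---|---|
| $\rho_0\rho_3>\rho_1\rho_2$ | 0, 1 | 2, 3 |
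| $\Gamma(s)\,\Pi\big(\bar q/(1-\bar p)\big)\ge2\Gamma(1-s)$ | 0, 1 | 1, 2, 3 |
| $\Gamma(1-s)\,\Pi\big(\bar p/(1-\bar q)\big)\ge2\Gamma(s)$ | 0, 1, 2 | 2, 3 |
| Neither of the previous two | 0, 1, 2 | 1, 2, 3 |

*Correlations* – Consider the pair correlators $P_{\alpha\beta}$ and the trion correlator of Ref. [4], averaged over the chain at fixed distance $r\ge1$. Each transfers particles of certain flavors between two sites. It vanishes in any phase where one of those flavors is absent or fills its band.

In the collapse regime, flavors 1 and 2 are absent from phase A, while flavors 2 and 3 are filled in phase B. All four correlators therefore vanish in the bulk for $g\ge g_0$. Both fillings used to illustrate the correlations in Ref. [4], $(16,40,40)$ and $(12,36,48)$ on 128 sites, lie in this regime.

In the demixing regime, $P_{13}$ and the trion correlator tend to zero as $g\to\infty$. In this limit, $P_{23}$ receives contributions only from liquid A and $P_{12}$ only from liquid B. The density differences of the active flavors in these liquids are $s$ and $1-s$. Where pairing is present, the standard two-flavor rule for the FFLO momentum [15] then predicts
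$$Q^{23}=\pi(n_1-n_2+n_3),\qquad Q^{12}=\pi-Q^{23}.$$
These replace the values $\pi|n_\alpha-n_\beta|$ of the homogeneous liquid.

*Conclusion* – At strong attraction, every imbalanced filling with three active flavors separates into two phases, each with at most two active flavors. For $n_1(1-n_2)>n_2(n_3-n_2)$ this holds exactly at finite coupling, and pairing disappears from the bulk. In the complementary region it holds as $|U|/t\to\infty$, with compositions fixed by the energy of the Heisenberg chain.

Two questions remain open. Our proof gives no useful numerical value of $g_0$, so it does not locate the coupling at which the liquid of Ref. [4] becomes unstable. In the demixing regime we have shown that the domain size diverges with $g$, but we have not excluded long alternating domains at finite $g$.
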